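\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oR}{\overline{R}}
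\newcommand{\oX}{\overline{X}}
\newcommand{\bb}{\mathrm{BB}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title[Compact moduli of K3 surfaces via log discrepancies]{Compact moduli of K3 surfaces\\ via log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Engel proved that a recognizable divisor on lattice-polarized K3 surfaces defines a stable pair compactification with semitoroidal normalization, and that the rational curve divisor is recognizable in every degree. We give shorter proofs of both theorems. The first rests on a log discrepancy computation at the general point of one divisor, and the second on the vanishing of a logarithmic Jacobian along a tree of rational curves. Neither requires a global family of Kulikov surfaces.
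\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space $F_{2d}$ of complex K3 surfaces with ADE singularities and a primitive polarization $L$ of degree $2d$ is an arithmetic quotient $\bD/\Gamma$ of a Type IV domain. It therefore has a Baily--Borel compactification \cite{BB}, toroidal compactifications \cite{AMRT}, and Looijenga's semitoroidal compactifications $\oF_{2d}^{\fF}$ \cite{Loo}, which include the other two and are indexed by semifans $\fF$. These are defined by periods alone. To obtain a boundary that parameterizes surfaces, one chooses a divisor $R\in|kL|$ on the general K3 surface and takes the closure $\oF_{2d}^R$ of the pairs $(X,\epsilon R)$ in the KSBA moduli space of stable pairs.

Alexeev and Engel \cite{AE} found a condition under which the two constructions agree. They call $R$ \emph{recognizable} if its limit on the central fiber of a Kulikov model does not depend on the smoothing (Def.~\ref{def:rec}). Their main example, proposed by Keel, is the sum $R^{\rm rc}$ of the rational curves in $|L|$. We give new proofs of their two main results, \cite[Thms.~9.1 and 10.11]{AE}. The first holds for the moduli space $F_M$ of K3 surfaces polarized by any lattice $M$.

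\begin{mainthm}[Thm.~\ref{thm:main}]\label{A}
If $R$ is recognizable for $F_M$, then the normalization of $\oF_M^R$ is the semitoroidal compactification $\oF_M^{\fF_R}$ for a unique semifan $\fF_R$.
\end{mainthm}

\begin{mainthm}[Thm.~\ref{thm:rc}]\label{B}
For every $d$, the divisor $R^{\rm rc}$ is recognizable for $F_{2d}$.
\end{mainthm}

\begin{maincor}
In every degree, the KSBA compactification $\oF_{2d}^{R^{\rm rc}}$ has semitoroidal normalization.
\end{maincor}

To prove Theorem~\ref{A}, take any smooth toroidal compactification $(T,B)$ of a finite cover of $F_M$, and an exceptional divisor $E$ of the normalized graph of $T\dashrightarrow\oF_M^R$. If $E$ had positive log discrepancy, the logarithmic differential of the period map would have a kernel along $E$. In the direction of this kernel the Kulikov surface is constant, by local Torelli. By recognizability so is the stable pair, which is impossible on a graph (Prop.~\ref{prop:key}). Hence every such $E$ is a monomial valuation, and the graph is itself toroidal. An ample line bundle on $\oF_M^R$ then gives a convex piecewise linear function at each $0$-cusp, and its domains of linearity form $\fF_R$ (Thm.~\ref{thm:sandwich}).

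To prove Theorem~\ref{B}, we place two smoothings of a Kulikov surface $X_0$ in a two-parameter family. If their limit divisors differed, limits of rational curves would sweep out a component of $X_0$. The logarithmic Jacobian of the sweeping map would be a nonzero section of the dualizing sheaf of a tree of $\bP^1$'s, and there is no such section (Lem.~\ref{lem:rigid}).

\subsection*{Relation to earlier work}
The proof in \cite{AE} is built on \emph{$\lambda$-families}, which are families of Kulikov models over a neighborhood of a whole toroidal boundary divisor. Constructing and comparing them takes toric models of anticanonical pairs, the identification of a gluing complex with a period complex, and a global Friedman--Scattone theorem. Type II surfaces with more than two components need separate treatment. A further step, through the Torelli theorem for anticanonical pairs, shows that Type III strata contain no complete curves.

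The closest later work is due to Odaka. In \cite[Sec.~2]{Od2} he removes that further step by examining an exceptional divisor of a resolution of $T\dashrightarrow\oF_M^R$. In \cite[Sec.~3]{Od2} he characterizes semitoroidal compactifications as log minimal models, using that divisors of log discrepancy zero are toroidal, and with \cite{Od1} he obtains a variant of Theorem~\ref{A}. For a recognizable divisor, both of his arguments take the $\lambda$-families as input. We also use exceptional divisors and log discrepancies. The new point is that recognizability determines the log discrepancy directly, so that none of the constructions in the previous paragraph is needed.

Theorem~\ref{thm:sandwich} is the projective case of \cite[Thm.~5.14]{AE}. Our proof organizes it around a convex function, but the degeneration of elliptic curves used at the $1$-cusps is taken from \cite{AE}. Lemma~\ref{lem:bb} is known \cite[Thm.~3.15]{AET}, and we include a short proof. The idea that $K$-triviality makes limits of rational curves rigid is also from \cite{AE}, where it is carried out by a case analysis of predeformable stable maps. Lemma~\ref{lem:rigid} replaces that analysis by a logarithmic form of the classical device of pulling back a $2$-form, as in \cite{Mum1}.

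We use the definitions of \cite{AE} but none of its results. The $\lambda$-families give additional information that we do not recover, such as the description of the cones of $\fF_R$ by combinatorial types of stable pairs.

\subsection*{Summary of contents}
Section~\ref{sec:moduli} recalls K3 pairs and their one-parameter degenerations. Section~\ref{sec:arith} shows that projective contractions of a toroidal compactification over the Baily--Borel compactification are semitoroidal. Section~\ref{sec:families} contains two local lemmas on families of Kulikov models. Theorem~\ref{A} is proved in Section~\ref{sec:main} and Theorem~\ref{B} in Section~\ref{sec:rc}.

\section{Moduli of K3 pairs}\label{sec:moduli}

\subsection{Polarizing divisors}
Fix a primitive sublattice $M$ of the K3 lattice, of signature $(1,19-n)$, and a very general vector of positive norm in $M\otimes\R$. An \emph{$M$-quasipolarized} K3 surface is a smooth K3 surface $X$ with a primitive embedding $M\hookrightarrow\Pic X$, compatible with some marking, under which this vector is big and nef \cite[Sec.~2.2]{AE}, \cite{AE2}. Let $\cF_M^{\rm q}$ be their moduli stack, and let $\bD$ be the $n$-dimensional Type IV domain of $M^\perp$. The period map from the fine moduli space of marked $M$-quasipolarized surfaces to $\bD$ is a surjective local isomorphism. It induces an algebraic map $\cF_M^{\rm q}\to F_M=\bD/\Gamma$ which is bijective on points. We treat one connected component at a time and assume $n\geq1$, since otherwise $F_M$ is a point.

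Fix a class $L\in M$ that is big and nef on all these surfaces, and an integer $k\geq1$. The space $F_{2d}$ is the case $M=\Z L$ with $L^2=2d$.

\begin{definition}
A \emph{canonical choice of polarizing divisor} is a rational section $R$ of the projective bundle over $\cF_M^{\rm q}$ with fibers $|kL|$. We write $U\subset\cF_M^{\rm q}$ for its domain of definition.
\end{definition}

Contracting the curves of $L$-degree zero turns a member of $U$ into a stable pair $(\oX,\epsilon\oR)$, where $0<\epsilon\ll1$.

\begin{theorem}[{\cite[Sec.~3]{AET}, \cite{Kol}}]\label{thm:ksba}
The closure of these pairs in the moduli stack of stable pairs is a proper Deligne--Mumford stack with a projective coarse space $\oF_M^R$. In each family that it parameterizes, the relative dualizing sheaf is trivial locally on the base.
\end{theorem}

We thus have a dominant rational map $c\colon F_M\dashrightarrow\oF_M^R$. By the \emph{normalization} of $\oF_M^R$ we mean its normalization in the function field of $F_M$. This is the usual normalization when $c$ is birational, which is the setting of \cite{AE} and is automatic for $F_{2d}$.

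\subsection{Kulikov, divisor, and stable models}
A \emph{Kulikov model} is a proper degeneration $\pi\colon X\to(C,0)$ of K3 surfaces over a smooth curve germ such that $X$ is smooth, $\omega_{X/C}$ is trivial, and $X_0$ is a reduced normal crossings divisor with K\"ahler components. We call $X_0$ a \emph{Kulikov surface}. In Type I it is smooth. In Type II it is a chain of surfaces meeting along elliptic curves, and each intermediate component is an elliptic ruled surface whose two double curves are disjoint sections with anticanonical sum. In Type III its dual complex is a sphere, so its singular locus is connected.

\begin{theorem}[{\cite{Kul,PP,SB}, \cite[Thm.~2.11]{Laz}, \cite[Thm.~3.12]{AET}}]\label{thm:divmodel}
Let $(X^*,R^*)\to C\setminus0$ be an algebraic family of K3 surfaces with big and nef effective divisors. After a finite base change, $X^*$ extends to a Kulikov model $X$, bimeromorphic to a projective extension, on which the closure $R$ of $R^*$ is relatively nef and contains no stratum of $X_0$. For any such \emph{divisor model} there is a crepant birational morphism
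\[
X\to\oX=\Proj_C\textstyle\bigoplus_{m\geq0}\pi_*\cO_X(mR),
\]
and $(\oX,\epsilon\oR)$ is the family of stable pairs extending the one over $C\setminus0$.
\end{theorem}

\begin{lemma}\label{lem:limit}
The stable limit $(\oX_0,\epsilon\oR_0)$ depends only on the isomorphism class of the central fiber $(X_0,R_0)$ of a divisor model.
\end{lemma}

\begin{proof}
Kawamata--Viehweg vanishing gives $R^1\pi_*\cO_X(mR)=0$ for $m\geq1$. Hence $\oX_0=\Proj\bigoplus_m H^0(X_0,\cO(mR_0))$, and $\oR_0$ is cut out by the section defining $R_0$.
\end{proof}

\subsection{Recognizability}
An \emph{$M$-quasipolarized Kulikov surface} is a Kulikov surface with an embedding $M\hookrightarrow\Pic X_0$, required in Type I to be a quasipolarization. An \emph{$M$-quasipolarized smoothing} is a Kulikov model with central fiber $X_0$ to which these line bundles extend, and on whose other fibers they give a quasipolarization. In \cite{AE} the embedding is recorded only modulo the bundles $\cO_X(V)|_{X_0}$, for components $V\subset X_0$. Twisting by $\cO_X(V)$ shows that this gives the same smoothings.

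\begin{definition}[{\cite[Def.~6.2]{AE}}]\label{def:rec}
The divisor $R$ is \emph{recognizable} if each $M$-quasipolarized Kulikov surface $X_0$ carries a divisor $R_0$ with the following property. In every $M$-quasipolarized smoothing whose fibers $X_t$, $t\neq0$, lie in $U$, the flat limit of $R_t$ is a translate of $R_0$ by $\Aut^0(X_0)$.
\end{definition}

\section{Semitoroidal compactifications}\label{sec:arith}

\subsection{Fans and semifans}
Write $F=F_M$. For a primitive isotropic $\delta\in M^\perp$, let $N_\delta=(\delta^\perp/\delta)\otimes\R$, with orthogonal complements taken in $M^\perp$. Let $C_\delta\subset N_\delta$ be the open positive cone, and $C_\delta^+$ its union with $0$ and its rational boundary rays. Such a ray $\R_{\geq0}\lambda$ corresponds to an isotropic plane $I\ni\delta$. We put $K_I=(I^\perp/I)\otimes\R=\lambda^\perp/\lambda$. The linear span of a cone $\sigma$ is denoted $\langle\sigma\rangle$.

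\begin{definition}[{\cite[Def.~6.1]{Loo}}]\label{def:semifan}
A \emph{semifan} $\fF$ is a $\Gamma$-invariant collection of decompositions $\fF_\delta$ of the cones $C_\delta^+$ into convex cones, closed under taking faces, with two properties.
\begin{enumerate}
\item On each rational polyhedral subcone of $C_\delta^+$, the decomposition $\fF_\delta$ cuts out a finite rational polyhedral fan.
\item For each isotropic plane $I$, the subspace
$H_{I,\delta}=\bigl(\lambda^\perp\cap\bigcap_\sigma\langle\sigma\rangle\bigr)/\lambda$ of $K_I$
is independent of $\delta\in I$. Here $\sigma$ runs over the cones of $\fF_\delta$ that contain $\lambda$ and meet $C_\delta$.
\end{enumerate}
We then write $H_I=H_{I,\delta}$. A \emph{fan} is a semifan whose cones are rational polyhedral.
\end{definition}

We recall the boundary of the toroidal compactification $\oF^\fG\to\oF^\bb$ of a fan $\fG$ \cite[Ch.~III]{AMRT}. Tori and abelian varieties matter only up to isogeny, so we name them by vector spaces with a rational structure. Let $O(\tau)\subset V(\tau)$ be the orbit and orbit closure of a cone $\tau$ in the toric variety of $\fG_\delta$. Call $\tau$ \emph{interior} if it meets $C_\delta$; then $V(\tau)$ is complete. A \emph{wall} is an interior cone of codimension one.

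\begin{enumerate}
\item[(T1)] A neighborhood of the union of the interior orbits, invariant under the stabilizer of $\delta$, maps to $\oF^\fG$ with discrete fibers. These orbits cover the fiber over the $0$-cusp $\delta$.
\item[(T2)] The fibers over the $1$-cusp $I$ are finite images of the members of a family of abelian varieties $K_I\otimes E_z$. Here $z$ lies in the upper half-plane and $E_z$ is the corresponding elliptic curve.
\item[(T3)] The interior cones containing $\lambda$ cut out a locally finite tiling by polytopes of the affine space $\{y\in N_\delta/\lambda: y\cdot\lambda=1\}$. For each $h$ in a suitable lattice of rational vectors of $K_I$, an Eichler transvection $\gamma_h\in\Gamma$ acts on $V(\lambda)$ as the toric automorphism $y\mapsto y+(y\cdot\lambda)h$. Near the $0$-cusp, the cosets of $K_I\otimes\C^*$ in $O(\lambda)$ uniformize the abelian varieties of (T2), through $\C^*\to E_z$.
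\end{enumerate}

\begin{theorem}[{\cite[Sec.~6]{Loo}}]\label{thm:loo}
A semifan $\fF$ defines a normal compactification $\oF^\fF$ over $\oF^\bb$. If a fan $\fG$ refines $\fF$, the identity of $F$ extends to a morphism $\oF^\fG\to\oF^\fF$. Up to maps with finite fibers, this morphism is given
\begin{enumerate}
\item on an interior orbit $O(\tau)$, by the quotient by the subtorus $\langle\tau'\rangle/\langle\tau\rangle$, where $\tau'$ is the smallest cone of $\fF$ containing $\tau$;
\item on $K_I\otimes E_z$, by the quotient by $H_I\otimes E_z$.
\end{enumerate}
\end{theorem}

\subsection{Contractions of a toroidal compactification}

\begin{theorem}\label{thm:sandwich}
Let $\oF^\fG\xrightarrow{\mu}Y\to\oF^\bb$ be morphisms of normal projective compactifications of $F$, with $\fG$ a fan. Then $Y=\oF^\fF$ for a unique semifan $\fF$.
\end{theorem}

\begin{proof}
Let $A$ be the pullback of a very ample line bundle on $Y$. A curve is contracted by $\mu$ if and only if its $A$-degree is zero. For a wall $\rho$, put $a_\rho=A\cdot V(\rho)\geq0$.

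\emph{Step 1: the cones.} We look for linear forms $\ell_\sigma$ on $N_\delta$, one for each maximal cone of $\fG_\delta$, such that
\begin{equation}\label{eq:bend}
\ell_{\sigma_1}-\ell_{\sigma_2}=a_\rho u_\rho\qquad\text{whenever $\rho=\sigma_1\cap\sigma_2$ is a wall.}
\end{equation}
Here $u_\rho$ is the primitive character that vanishes on $\rho$ and is nonnegative on $\sigma_1$. For an interior cone $\tau$, the bundle $A$ is globally generated on the complete toric variety $V(\tau)$. Its support function is therefore convex, and solves \eqref{eq:bend} on the star of $\tau$ \cite[Secs.~3.4, 5.1]{Ful}. The open stars cover $C_\delta$, local solutions differ by linear functions, and $C_\delta$ is simply connected. So there is a global solution, unique up to adding one linear form.

The function $\psi$ equal to $\ell_\sigma$ on $\sigma\cap C_\delta$ is locally convex, hence convex. Thus $\psi=\max_\sigma\ell_\sigma$, and this formula extends $\psi$ to $C_\delta^+$, linearly on each cone of $\fG_\delta$. Let $\fF_\delta$ consist of the maximal domains of linearity of $\psi$ and their faces. It is refined by $\fG_\delta$ and satisfies Definition~\ref{def:semifan}(1). The collection $\fF$ is $\Gamma$-invariant because the numbers $a_\rho$ are.

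Near a point in the relative interior of an interior cone $\tau\in\fG_\delta$, we have $\psi=\max_{\sigma\supset\tau}\ell_\sigma$. So the smallest cone $\tau'\in\fF_\delta$ containing $\tau$ has span
\begin{equation}\label{eq:span}
\langle\tau'\rangle=\{x:\ell_\sigma(x)\text{ is the same for all }\sigma\supset\tau\}
=\bigcap_{\rho\supset\tau,\ a_\rho>0}\langle\rho\rangle .
\end{equation}
The sections of $A$ on $V(\tau)$ are spanned by the characters in the polytope with vertices $\ell_\sigma$, $\sigma\supset\tau$, up to a translation and a sign. By \eqref{eq:span}, a curve in $O(\tau)$ is therefore contracted by $\mu$ exactly when it lies in a coset of the subtorus $\langle\tau'\rangle/\langle\tau\rangle$.

\emph{Step 2: the $1$-cusps.} On $K_I\otimes E_z$, the class $c_1(A)$ is a positive semidefinite Hermitian form. Its kernel is the tangent space of an abelian subvariety, and a curve has degree zero exactly when it lies in a coset of that subvariety. If $E_z$ has no complex multiplication, the subvariety is $H\otimes E_z$ for a rational subspace $H\subset K_I$. Since $c_1(A)$ is locally constant in $z$, the same $H$ works for all $z$. We show that $H_{I,\delta}=H$ for every $\delta\in I$.

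Every interior cone of $\fF_\delta$ containing $\lambda$ is $\tau'$ for some interior $\tau\in\fG_\delta$ containing $\lambda$. Indeed, take a rational point $x$ of its relative interior, and let $\tau$ be the smallest cone containing $x+m\lambda$ for $m\gg0$. By \eqref{eq:span}, the space $H_{I,\delta}$ thus consists of the directions in the tiling (T3) that are parallel to every wall $\rho\ni\lambda$ with $a_\rho>0$.

Let $h\neq0$ be as in (T3). For a general rational $y$ with $y\cdot\lambda=1$, the line $y+\R h$ crosses walls transversally and misses all smaller faces. The plane spanned by $y$ and $h$, with its induced fan, defines a toric surface mapping to $V(\lambda)$. The linear form $x\mapsto x\cdot\lambda$, scaled to be primitive, defines a function $q$ on this surface. The quotient of $\{|q|\ll1\}$ by $\gamma_h$ is a Tate curve, proper and flat over a disc, and it maps to $\oF^\fG$. Its general fiber covers a translate of $h\otimes E_z$. The components of its special fiber cover the curves $V(\rho)$, for the walls $\rho$ crossed by the line. The degree of $A$ on the fibers is constant, so
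\[
h\in H\iff a_\rho=0\text{ for every wall $\rho$ crossed by }y+\R h .
\]
A wall parallel to $h$ is never crossed, and any other wall is crossed for a suitable $y$. Hence $h\in H$ if and only if $h\in H_{I,\delta}$. Both subspaces are rational, so they are equal, and $\fF$ is a semifan with $H_I=H$.

\emph{Step 3: conclusion.} By Steps 1 and 2 and Theorem~\ref{thm:loo}, the morphisms $\mu$ and $\oF^\fG\to\oF^\fF$ contract the same curves. Their fibers are connected and projective, so they have the same fibers. Both targets are normal, so $Y=\oF^\fF$.

Suppose that two semifans give the same compactification, and choose a fan refining both. By Theorem~\ref{thm:loo}(1), a wall $\rho$ of this fan lies in a wall of either semifan exactly when $V(\rho)$ is not contracted. The two semifans thus have the same union of walls, hence the same maximal cones, and so are equal.
\end{proof}

\section{Kulikov families}\label{sec:families}

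\subsection{Logarithmic vector fields}

\begin{definition}
Let $S$ be a complex manifold with a smooth divisor $\Delta$. A \emph{Kulikov family} $\pi\colon\cX\to(S,\Delta)$ is a proper map of manifolds that restricts to a Kulikov model on every arc transverse to $\Delta$ and is smooth over $S\setminus\Delta$. Near each point over $\Delta=\{t=0\}$, we require it to have the form
\[
(x_1,x_2,x_3,b)\mapsto(t,b)=(x_1\cdots x_r,\,b),\qquad 1\leq r\leq3 .
\]
It is \emph{$M$-quasipolarized} if it carries a homomorphism $M\to\Pic\cX$ making these Kulikov models $M$-quasipolarized smoothings.
\end{definition}

Let $\Theta_S$ and $\Theta_\cX$ be the bundles of vector fields logarithmic along $\Delta$ and $\cX_\Delta=\pi^{-1}(\Delta)$. They fit in an exact sequence of vector bundles
\begin{equation}\label{eq:theta}
0\to\Theta_{\cX/S}\to\Theta_\cX\to\pi^*\Theta_S\to0 .
\end{equation}
The dual $\Omega^1_{\cX/S}(\log)$ of $\Theta_{\cX/S}$ has rank two and determinant $\omega_{\cX/S}$. Locally on $S$, contraction with a generator of $\omega_{\cX/S}$ therefore gives $\Theta_{\cX/S}\cong\Omega^1_{\cX/S}(\log)$.

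\begin{theorem}[{\cite{Ste}, \cite[Ch.~11]{PS}}]\label{thm:ste}
For a Kulikov model $\pi\colon X\to C$, the sheaves $R^q\pi_*\Omega^p_{X/C}(\log)$ are locally free and commute with base change. For $p+q=2$ they are the graded pieces of the Hodge filtration on Deligne's canonical extension of the bundle with fibers $H^2(X_t,\C)$.
\end{theorem}

The references assume that $X_0$ has smooth components. The general case follows by a base change and a toric resolution, under which the sheaves $\Omega^p_{X/C}(\log)$ pull back to their counterparts. In particular,
\begin{equation}\label{eq:vanish}
H^1(X_0,\cO_{X_0})=0\qquad\text{and}\qquad H^2(X_0,\Theta_{X/C}|_{X_0})=0 .
\end{equation}

\subsection{Divisor models along a divisor}
Fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. Fix also a smooth projective toroidal compactification $T$ of $\bD/\Gamma'$ whose boundary $B$ has simple normal crossings \cite{AMRT}.

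\begin{lemma}\label{lem:spread}
Let $Z\to T$ be a birational morphism from a normal variety, and let $E\subset Z$ be a prime divisor. There are an $M$-quasipolarized Kulikov family $\cX\to(S,\Delta)$ and a map $S\to Z$ with the following properties.
\begin{enumerate}
\item In suitable coordinates $S\to Z$ is $(t,b)\mapsto(t^m,b)$, and it sends $\Delta$ onto an open subset of $E$.
\item Over $S\setminus\Delta$ the fibers lie in $U$, and the composition $\varphi\colon S\to T$ lifts their period map.
\item The closure $\cR$ of the canonically chosen divisors restricts to a divisor model on every arc transverse to $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $E$ does not map into $B$. Let $S$ be a small neighborhood of a general point of $E$. Lift $S\to\bD/\Gamma'$ to the moduli space of marked $M$-quasipolarized surfaces and pull back the universal family. The pullback of the rational section $R$ is regular in codimension one, so all three properties hold.

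Now suppose that $E$ maps into $B$. Near a general point of $E$, choose a smooth morphism $Z\to\mathbb{A}^{n-1}$ that is \'etale on $E$. Its geometric generic fiber is a smooth curve over $\Bbbk=\overline{\C(\mathbb{A}^{n-1})}$, on which we pick a point of $E$. After a finite cover, a punctured neighborhood of this point carries the pullback of the universal pair over $U$.

As an abstract field, $\Bbbk$ is isomorphic to $\C$. So Theorem~\ref{thm:divmodel} gives a divisor model after a further finite cover. This model is bimeromorphic to a projective family, hence is an algebraic space over $\Bbbk$ \cite[Thm.~7.3]{Ar2}. The cover, the model and its contraction to the stable model are defined over a finite extension of $\C(\mathbb{A}^{n-1})$. They therefore spread out over a variety \'etale over $\mathbb{A}^{n-1}$.

After shrinking that variety, smoothness, normal crossings, triviality of $\omega$ and the condition on strata hold at every closed point. So does nefness, because the divisor is pulled back from a relatively ample divisor on the stable model. The line bundles in $M$ extend because the total space is smooth. Take for $S$ a small neighborhood of a general point over $E$.
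\end{proof}

\subsection{Local Torelli}
Let $\cV$ be the canonical extension to $T$ of the variation of Hodge structure with fiber $M^\perp$. It has Hodge subbundles $\cV^2\subset\cV^1$ and a connection $\nabla$ with logarithmic poles along $B$. The local monodromies are unipotent, so the pullback of $\cV$ to any arc not contained in $B$ is again the canonical extension. A positive power of the line bundle $\cV^2$ is the pullback of an ample line bundle on $\oF_M^\bb$ \cite{BB,Mum2}. Put $\Theta_T=T_T(-\log B)$. In Lemma~\ref{lem:spread} we have $\varphi^{-1}(B)\subset\Delta$, so there is a logarithmic differential $d\varphi\colon\Theta_S\to\varphi^*\Theta_T$.

\begin{lemma}\label{lem:torelli}
In the situation of Lemma~\ref{lem:spread}, let $\xi$ be a section of $\Theta_S$ such that $d\varphi(\xi)$ vanishes along $\Delta$. Then the $M$-quasipolarized Kulikov surface $X_b$, $b\in\Delta$, is constant up to isomorphism along the integral curves of $\xi$ in $\Delta$.
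\end{lemma}

\begin{proof}
The statement is local on $S$. By Theorem~\ref{thm:ste} and Grauert's theorem, $R^1\pi_*\Theta_{\cX/S}$ is locally free and commutes with base change. Let $\kappa\colon\Theta_S\to R^1\pi_*\Theta_{\cX/S}$ be the Kodaira--Spencer map, that is, the connecting map of \eqref{eq:theta}.

Let $\Omega$ be the pullback of a local generator of $\cV^2$. By Theorem~\ref{thm:ste} it generates $\omega_{\cX/S}$. Over $S\setminus\Delta$, Griffiths' formula identifies the contraction of $\kappa(\xi)$ and $\Omega$ with the class of $\nabla_\xi\Omega$ in $\varphi^*(\cV^1/\cV^2)$. By the chain rule and the hypothesis, $\nabla_\xi\Omega$ vanishes along $\Delta$ as a section of $\varphi^*\cV$. Applying Theorem~\ref{thm:ste} on each transverse arc, we conclude that $\kappa(\xi)$ vanishes along $\Delta$.

Hence $\xi$ lifts to a section of $\Theta_\cX|_{\cX_\Delta}$. Logarithmic vector fields preserve the ideal of $\cX_\Delta$, so this lift is a vector field on the complex space $\cX_\Delta$. Since $\pi$ is proper, its flow identifies the fibers along each integral curve of $\xi$. The line bundles in $M$ stay constant because $H^1(X_b,\cO)=0$.
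\end{proof}

\section{The compactification defined by a recognizable divisor}\label{sec:main}

\subsection{Proof of Theorem~\ref{A}}
Let $Z$ be the normalization of the closure of the graph of the rational map $T\dashrightarrow\oF_M^R$ induced by $c$. Recognizability is used only in the next proposition.

\begin{proposition}\label{prop:key}
If $R$ is recognizable, then every exceptional prime divisor $E$ of $Z\to T$ has log discrepancy zero with respect to $(T,B)$.
\end{proposition}

\begin{proof}
The log discrepancy $a$ of $E$ is nonnegative, since $B$ has simple normal crossings. Suppose that $a>0$. Take $\cX\to(S,\Delta)$ and $\varphi$ from Lemma~\ref{lem:spread}. We claim that near a general point of $\Delta$ there is a section $\xi$ of $\Theta_S$ such that $d\varphi(\xi)|_\Delta=0$ and the vector field induced by $\xi$ on $\Delta$ is nonzero.

If $\varphi(\Delta)\not\subset B$, take $\xi$ tangent along $\Delta$ to the fibers of $\varphi|_\Delta$. These fibers have positive dimension because $E$ is exceptional.

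Now let $\varphi(\Delta)\subset B$. A local generator of $\omega_T(B)$ vanishes to order $a$ along $E$ as a section of $\omega_Z(E)$. The map $(t,b)\mapsto(t^m,b)$ pulls a generator of $\omega_Z(E)$ back to a generator of $\omega_S(\Delta)$. So $\det(d\varphi)$ vanishes along $\Delta$, and we can choose $\xi$ whose restriction to $\Delta$ is a nowhere zero section of the kernel of $d\varphi$. The kernel of $\Theta_S|_\Delta\to T_\Delta$ is spanned by $t\partial_t$, so it remains to see that $d\varphi(t\partial_t)$ is nonzero on $\Delta$. If $x=0$ is a component of $B$ containing $\varphi(\Delta)$, then $\varphi^*(dx/x)$ takes the value $\ord_\Delta\varphi^*x>0$ on $t\partial_t$. This proves the claim.

Consider a nonconstant integral curve of $\xi$ in $\Delta$. It is contracted in $T$, since $d\varphi(\xi)|_\Delta=0$. By Lemma~\ref{lem:torelli}, the transverse arcs through its points $b$ are $M$-quasipolarized smoothings of one and the same Kulikov surface. By recognizability, the pairs $(X_b,R_b)$ are all isomorphic. By Lemma~\ref{lem:limit}, the curve is then contracted in $\oF_M^R$ too. But $\Delta\to Z\to T\times\oF_M^R$ has finite fibers, a contradiction.
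\end{proof}

\begin{theorem}\label{thm:main}
If $R$ is recognizable, there is a unique semifan $\fF_R$ such that $c$ extends to a finite morphism $\oF_M^{\fF_R}\to\oF_M^R$. This morphism is the normalization.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:monomial} below, $Z$ is the normalized blow-up of a monomial ideal on $(T,B)$. It is therefore the projective toroidal compactification of $\bD/\Gamma'$ given by a subdivision of the fan of $T$ \cite[Ch.~II, Sec.~2]{KKMS}. The common refinement $\fG$ of the finitely many $\Gamma$-translates of this subdivision is $\Gamma$-invariant and still projective. Dividing by $\Gamma/\Gamma'$, we find that $c$ extends to a morphism on $\oF_M^\fG$. Let
\[
\oF_M^\fG\xrightarrow{\ \mu\ }Y\longrightarrow\oF_M^R
\]
be its Stein factorization, so that $Y$ is normal and projective.

By Lemma~\ref{lem:bb} below, the morphism $\oF_M^\fG\to\oF_M^\bb$ is constant on the fibers of $\mu$, so it factors through $Y$. In particular $\mu$ is an isomorphism over $F_M$, and $Y$ is the normalization of $\oF_M^R$. Theorem~\ref{thm:sandwich} now gives $Y=\oF_M^{\fF_R}$ for a unique semifan.
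\end{proof}

\subsection{Two lemmas}

\begin{lemma}\label{lem:monomial}
Let $T$ be a smooth variety with a simple normal crossings divisor $B$, and let $p\colon Z\to T$ be the normalized graph of a rational map $T\dashrightarrow\bP^N$. Suppose that all exceptional divisors of $p$ have log discrepancy zero with respect to $(T,B)$. Then $p$ is the normalized blow-up of an ideal generated locally by monomials in the equations of the components of $B$.
\end{lemma}

\begin{proof}
Since $T$ is smooth, the map is given by a linear system whose base ideal $\fb$ vanishes in codimension at least two, and $Z$ is the normalized blow-up of $\fb$. So $\fb\cO_Z=\cO_Z(-\sum m_EE)$ with every $E$ exceptional. The integral closure
\[
\overline{\fb}=p_*(\fb\cO_Z)=\textstyle\bigcap_E\{f\in\cO_T:\ord_Ef\geq m_E\}
\]
has the same normalized blow-up. A divisor of log discrepancy zero is obtained by successively blowing up strata of the boundary \cite[Sec.~2.3]{KM}, so each $\ord_E$ is a monomial valuation. Thus $\overline\fb$ is an intersection of monomial ideals, and is monomial.
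\end{proof}

\begin{lemma}\label{lem:bb}
Suppose that $c$ extends to a morphism on a projective toroidal compactification $\oF_M^\fG$. Then every curve contracted by this morphism is contracted in $\oF_M^\bb$.
\end{lemma}

\begin{proof}
The stack in Theorem~\ref{thm:ksba} is proper and has a finite cover by a scheme \cite[Prop.~2.6]{Vis}. So there is a smooth projective variety $Z'$, generically finite over both $\oF_M^\fG$ and $T$, with a family of stable pairs $\pi\colon\overline\cX\to Z'$ that generically comes from the universal pair over $U$. The line bundle $\pi_*\omega_{\overline\cX/Z'}$ is identified with the pullback of $\cV^2$ on a dense open set.

This identification has no zeros or poles. To check this along a prime divisor, restrict to a general transverse curve $C$ and make a base change so that a divisor model $X$ exists. Since $X\to\oX$ is crepant, the first bundle becomes $\pi_*\omega_{X/C}$. So does the second, by Theorem~\ref{thm:ste}.

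A curve contracted in $\oF_M^R$ is dominated by a complete curve in $Z'$. Stable pairs have finite automorphism groups, so the family becomes constant on a finite cover of that curve. Hence $\cV^2$ has degree zero on it, and its image in $\oF_M^\bb$ is a point.
\end{proof}

\section{Divisors of rational curves}\label{sec:rc}

\subsection{Proof of Theorem~\ref{B}}
In this section $M=\Z L$. The next theorem applies in particular to $R^{\rm rc}$. We deduce it from Lemmas~\ref{lem:join} and~\ref{lem:rigid}, which are proved afterwards.

\begin{theorem}\label{thm:rc}
Let $R$ be a canonical choice of polarizing divisor for $F_{2d}$ whose components on the general surface are rational curves. Then $R$ is recognizable.
\end{theorem}

\begin{proof}
Rational curves specialize to unions of rational curves, so $R$ has rational components on every member of $U$. Let $X$ and $X'$ be two smoothings of $(X_0,L_0)$ whose other fibers lie in $U$. We must show that their limit divisors agree up to $\Aut^0(X_0)$. By Lemma~\ref{lem:join}, we may assume that $X$ and $X'$ are the restrictions to two arcs through $0$ of a Kulikov family $(\cX,\cL)\to(S,\Delta)$, with $S$ a small ball in $\C^2$.

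Let $S^\circ\subset S\setminus\Delta$ be the set of points whose fiber lies in $U$. It contains both punctured arcs. On a K3 fiber, $L_s$ is nef if and only if $3L_s$ is globally generated with no higher cohomology \cite{SD}. So $S^\circ$ is Zariski open in a Zariski open subset of $S$. Let $\cR^\circ$ be the canonically chosen divisor over $S^\circ$.

The closure $\cR$ of $\cR^\circ$ is a divisor on $\cX$. Indeed, the sections of $\cL^3$ map $\cX$ bimeromorphically onto a subvariety of $\bP^N\times S$. Unions of rational curves of bounded degree form a closed subset of the Chow variety of $\bP^N$, so those lying in the fibers sweep out a closed analytic subset. This subset is nowhere dense because K3 surfaces are not uniruled. Adding the exceptional locus to its preimage, we get a nowhere dense closed analytic subset of $\cX$ containing $\cR^\circ$, and $\cR$ is supported on some of its components.

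Since $\cX$ is smooth, $\cR$ is Cartier. By Lemma~\ref{lem:rigid} it contains no component of $X_0$. Its restrictions to $X$ and $X'$ are therefore flat over the two arcs, and both flat limits equal $\cR|_{X_0}$.
\end{proof}

\subsection{Joining two smoothings}

\begin{lemma}\label{lem:join}
Let $(X,L)$ and $(X',L')$ be quasipolarized smoothings of $(X_0,L_0)$. After changing the identification $X'_0\cong X_0$ by an element of $\Aut^0(X_0)$, they are the restrictions to the two coordinate axes of a Kulikov family over $(\C^2,0)$ with a line bundle $\cL$.
\end{lemma}

\begin{proof}
A smoothing with parameter $t$ determines a nowhere zero section $e$ of the line bundle $\mathcal{E}xt^1(\Omega^1_{X_0},\cO_{X_0})$ on the singular locus of $X_0$. We first arrange that $e=e'$. The ratio $e/e'$ is locally constant, so outside Type II it suffices to rescale $t$. In Type II, an intermediate component is obtained from a $\bP^1$-bundle by blowing up points on two disjoint sections. It thus has a $\C^*$-action fixing both double curves pointwise, with weights $\pm1$ on their normal bundles. Extended by the identity to $X_0$, this action multiplies $e'$ by reciprocal constants on the two curves. These actions and the rescaling of $t$ realize every ratio.

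The section $e$ determines the log structure that the smoothing induces on $X_0$ \cite[Sec.~1]{KN}, \cite[Sec.~5]{FFR}. So $X$ and $X'$ are log smooth deformations of the same log surface. Such deformations have a hull over $\C[[t]]$, with tangent space $H^1(\Theta)$ and obstructions in $H^2(\Theta)$, where $\Theta=\Theta_{X/C}|_{X_0}$ \cite[Sec.~2]{KN}, \cite{Kat}. The latter group is zero by \eqref{eq:vanish}.

The obstruction to extending $L_0$ lies in $H^2(\cO_{X_0})\cong\C$. Changing a lift of the surface by a class in $H^1(\Theta)$ changes this obstruction by the cup product with $c_1(L_0)\in H^1(\Theta^\vee)$. The class $c_1(L_0)$ is nonzero since its square is $2d$, so by Serre duality the obstruction can always be removed. Hence the hull for $(X_0,L_0)$ is a power series ring $\C[[t,s]]$, where $s=(s_1,\dots,s_{19})$.

The completions of $X$ and $X'$ are induced by formal arcs $s=\alpha(t)$ and $s=\alpha'(t)$. The substitution
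\[
t=u+v,\qquad s=\alpha(u)+\alpha'(v)
\]
gives a formal deformation of $(X_0,L_0)$ over $\C[[u,v]]$. It restricts to $X$ and $X'$ on the axes, and it is locally trivial over $\Delta=\{u+v=0\}$.

It remains to make it convergent. Let $\Def$ be the closed subspace of the Kuranishi space of $X_0$ \cite{Gra} over which $L_0$ extends. The locally trivial deformations form a closed analytic subspace $\Def^{\rm lt}\subset\Def$ \cite{FK}. The two smoothings give a holomorphic map $\{uv=0\}\to\Def$. By versality it extends to a formal map on $(\C^2,0)$ inducing our formal deformation, and this map sends $\Delta$ into $\Def^{\rm lt}$. These conditions on an extension are a system of analytic equations, so Artin approximation \cite{Ar1} gives a holomorphic extension satisfying them.

The resulting family is locally trivial over $t=0$, so near a singular point of $X_0$ it has an equation $x_1\cdots x_r=tw$. The function $w$ is a unit because $X$ is smooth, and we absorb it into $x_1$. The relative dualizing sheaf is trivial because it is trivial on $X_0$ and $H^1(\cO_{X_0})=0$. So this is a Kulikov family.
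\end{proof}

\subsection{Rigidity of limits of rational curves}

\begin{lemma}\label{lem:rigid}
Let $\cX\to(S,\Delta)$ be a Kulikov family with $\dim S=2$, and let $0\in\Delta$. Let $W\subset\cX$ be an irreducible hypersurface dominating $S$ whose general fiber is a union of rational curves. Then $W$ contains no component of $X_0$.
\end{lemma}

\begin{proof}
Let $W^\nu\to S_1\to S$ be the Stein factorization of the normalization of $W$, so that the general fiber of $W^\nu\to S_1$ is $\bP^1$. By flattening \cite{Hir}, there is a resolution $S'\to S_1$ over which the strict transform $W'$ of $W^\nu$ has one-dimensional fibers. Let $Q\to W'$ be a resolution on which the preimage of $\Delta$ has normal crossings. Write
\[
f\colon Q\to\cX,\qquad p\colon Q\to S',\qquad g\colon S'\to S .
\]
Suppose that $W$ contains a component $V$ of $X_0$. Then some compact irreducible surface in $W'$ maps onto $V$. Its image in $S'$ is not a point, so it is a curve $E$ with $g(E)=0$. Lifting this surface to $Q$, we obtain a component $P$ of $D=p^{-1}(E)_{\rm red}$ with $f(P)=V$ and $p(P)=E$.

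Take coordinates $(t,s)$ at $0\in S$ with $\Delta=\{t=0\}$. At a general point of $E$, take coordinates $(\tau,b)$ with $E=\{\tau=0\}$ and $g^*t=\tau^m$. By generic smoothness on the strata of $D$, the function $b$ is locally part of a coordinate system on $Q$ in which $\tau$ is a monomial in the other two coordinates. So $\{b=0\}\subset Q$ is a smooth surface, ruled over the $\tau$-disc, and its intersection $G$ with $D$ is its reduced central fiber. Thus $G$ is a tree of smooth rational curves, and
\[
H^0(G,\omega_G)=0 .
\]

Let $\Theta'\subset T_Q(-\log D)$ be the kernel of $d\tau/\tau$. It is a subbundle of rank two, and $\det\Theta'|_G\cong\omega_G^{-1}$ by adjunction. The subbundle $\Theta_{\cX/S}\subset\Theta_\cX$ is the common kernel of $dt/t$ and $ds$. The first form pulls back to $m\,d\tau/\tau$. The second pulls back to a logarithmic form that vanishes along $D$, because $\tau$ divides $g^*s$. Hence the logarithmic differential of $f$ restricts to a map of rank two bundles
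\[
df\colon\Theta'|_G\longrightarrow f^*\Theta_{\cX/S}|_G .
\]
The target has trivial determinant, so $\det(df)$ is a section of $\omega_G$. It is therefore zero.

At a general point of $P$, however, the two bundles are the tangent spaces of $P$ and $V$, and $df$ is the differential of the surjection $P\to V$. This differential is invertible there. Since $P$ dominates $E$, such a point lies on one of the curves $G$, which is a contradiction.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[AE23]{AE} V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023), 727--789; arXiv:2101.12186.

\bibitem[AE25]{AE2} V.~Alexeev and P.~Engel, \emph{On lattice-polarized K3 surfaces}, arXiv:2505.22557.

\bibitem[AET23]{AET} V.~Alexeev, P.~Engel, and A.~Thompson, \emph{Stable pair compactification of moduli of K3 surfaces of degree 2}, J. Reine Angew. Math. \textbf{799} (2023), 1--56.

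\bibitem[Art68]{Ar1} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Art70]{Ar2} M.~Artin, \emph{Algebraization of formal moduli II: Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[AMRT75]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.~Tai, \emph{Smooth compactification of locally symmetric varieties}, Math. Sci. Press, 1975.

\bibitem[BB66]{BB} W.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[FFR21]{FFR} S.~Felten, M.~Filip, and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi \textbf{9} (2021), e7.

\bibitem[FK87]{FK} H.~Flenner and S.~Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 627--665.

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

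\bibitem[Gra74]{Gra} H.~Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. \textbf{25} (1974), 107--142.

\bibitem[Hir75]{Hir} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[Kat96]{Kat} F.~Kato, \emph{Log smooth deformation theory}, T\^ohoku Math. J. \textbf{48} (1996), 317--354.

\bibitem[KN94]{KN} Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. \textbf{118} (1994), 395--409.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Kol23]{Kol} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

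\bibitem[Kul77]{Kul} V.~Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR-Izv. \textbf{11} (1977), 957--989.

\bibitem[Laz16]{Laz} R.~Laza, \emph{The KSBA compactification for the moduli space of degree two K3 pairs}, J. Eur. Math. Soc. \textbf{18} (2016), 225--279.

\bibitem[Loo03]{Loo} E.~Looijenga, \emph{Compactifications defined by arrangements II: Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

\bibitem[Mum69]{Mum1} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[Mum77]{Mum2} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[Oda21]{Od1} Y.~Odaka, \emph{On log minimality of weak K-moduli compactifications of Calabi--Yau varieties}, arXiv:2108.03832.

\bibitem[Oda22]{Od2} Y.~Odaka, \emph{Semi-toric and toroidal compactifications as log minimal models, and applications to weak K-moduli}, arXiv:2203.09120.

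\bibitem[PP81]{PP} U.~Persson and H.~Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. (2) \textbf{113} (1981), 45--66.

\bibitem[PS08]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[SD74]{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[SB83]{SB} N.~Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in: The birational geometry of degenerations, Progr. Math. 29, Birkh\"auser, 1983, 135--171.

\bibitem[Ste76]{Ste} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Vis89]{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}

\end{document}
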